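\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\mf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[An elementary $L^\infty$ bound for modular forms]{An elementary $L^\infty$ bound for holomorphic modular forms on compact quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic Hecke eigenform of weight $k$ and Petersson norm one for the group of norm one elements of a maximal order in an indefinite quaternion division algebra over $\mf Q$. We give a short proof that
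\[ \|f\|_\infty \ll k^{\frac13+\varepsilon}, \]
which contains the sub-convex estimate $k^{\frac12-\frac{2}{131}+\varepsilon}$ of Das and Sengupta. The proof rests on the mean value inequality, the Hecke relations and a count of lattice points in a box.
\end{abstract}
\maketitle

\section{Introduction}

The size of a holomorphic modular form $f$ of weight $k$ on the upper half-plane $\mf H$ is measured by
\[ \|f\|_\infty = \sup_{z \in \mf H} \ \im(z)^{k/2}|f(z)|. \]
For Hecke cusp forms on $SL(2,\mf Z)$ of Petersson norm one, Xia \cite{xia} deduced from the Fourier expansion that $\|f\|_\infty = k^{1/4+o(1)}$. No such expansion is available for a cocompact group $\Gamma$ coming from a maximal order in a quaternion division algebra over $\mf Q$. For Maass forms on these groups, Iwaniec and Sarnak \cite{is} lowered the exponent of the Laplace eigenvalue from $\frac14$ to $\frac5{24}+\varepsilon$ by amplification.

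For holomorphic forms on $\Gamma$ the convexity bound is $\|f\|_\infty \ll k^{1/2}$. It was first improved by Das and Sengupta \cite{ds}, who applied amplification to the Bergman kernel and obtained the exponent $\frac12-\frac2{131}+\varepsilon$. The exponent $\frac5{12}+\varepsilon$ was reached by Ramacher and Wakatsuki \cite{rw}, within a theory for general semisimple groups, and again by Aryasomayajula and Balasubramanyam \cite{ab}. The strongest result, with exponent $\frac14+\varepsilon$, is due to Khayutin and Steiner \cite{ks} and comes from the theta correspondence; see also \cite{kns}.

This note gives an elementary proof of the following theorem.

\begin{thm} \label{mainthm}
Let $\Gamma$ be the group of norm one elements of a maximal order in an indefinite quaternion division algebra over $\mf Q$. Let $f$ be a holomorphic Hecke eigenform for $\Gamma$ of even weight $k \geq 2$ and Petersson norm one. Then for every $\varepsilon>0$,
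\[ \|f\|_\infty \ll k^{\frac13+\varepsilon}, \]
with an implied constant depending only on $\varepsilon$ and $\Gamma$. In particular $\|f\|_\infty \ll k^{\frac12-\frac2{131}+\varepsilon}$.
\end{thm}

The estimate is stronger than those of \cite{ds, rw, ab} and weaker than that of \cite{ks}; its interest lies in the proof. The shortest earlier proof of a sub-convex estimate known to us is that of \cite{ab}. Like \cite{ds}, it uses the series for the Bergman kernel, a basis of eigenforms, the Diophantine counting lemma of \cite{is}, the Jacquet--Langlands correspondence and Deligne's bound. We use none of these. Apart from the basic properties of Hecke operators, we quote only the divisor bound and Chebyshev's estimate for primes.

The idea is to discard the phase of $f$ at once and to work with the non-negative function $F=\im(z)^{k/2}|f|$ on $\Gamma\backslash\mf H$. Two inequalities are all that we retain about it. First, $F(z)$ is at most a constant times the average of $F$ over the disc of radius $k^{-1/2}$ about $z$. Second, $F \leq T_pF+T_{p^2}F$ for almost all primes $p$, where $T_n$ is the normalized Hecke operator of weight \emph{zero}. Thus a large value of $F$ forces mass onto the Hecke translates of a small disc. As the total mass is one, it remains to show that these translates overlap little on average, and a packing argument does this.

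The ingredients have a history. The use of $p$ and $p^2$ is from \cite{is}, and we keep the two apart as in \cite{bhm}. Spreading mass along Hecke correspondences goes back to Rudnick and Sarnak \cite{rs} and to Bourgain and Lindenstrauss \cite{bl}; our use of the Cauchy--Schwarz inequality is a variant of that of Silberman and Venkatesh \cite[\S 3]{sv}. Passing from the mass of small discs to pointwise bounds is familiar in semiclassical analysis (see for example \cite{cl}), and in \cite{ab} the operators of weight zero are applied to the modulus of the Bergman kernel. Counting on average over the norm, and treating square norms by factoring a difference of squares, are ideas of Harcos and Templier \cite{ht} in the level aspect; for related counts in division algebras see \cite{saha, kns}. What we add is the observation that, applied to $F$ itself, these devices give the whole theorem.

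\section{Notation and setup}

\subsection{Quaternion algebras and orders}
Let $A$ be an indefinite quaternion division algebra over $\mf Q$. We fix an isomorphism $A\otimes\mf R \cong M_2(\mf R)$, under which the reduced trace $\tr$ and the reduced norm $N$ become the trace and the determinant. Let $R \subset A$ be a maximal order, and put
\[ R(n)=\{\alpha\in R : N(\alpha)=n\} \quad (n \geq 1), \qquad \Gamma=R(1). \]
The trace and the norm take integer values on $R$. Since $A$ is a division algebra,
\begin{equation} \label{division}
|N(\alpha)| \geq 1 \quad \text{for all non-zero } \alpha \in R.
\end{equation}

We write $\rho$ for the hyperbolic distance on $\mf H$ and $d\mu=y^{-2}\,dx\,dy$ for the hyperbolic area. The quotient $\Gamma\backslash\mf H$ is compact, and $\langle\, ,\rangle$ and $\|\cdot\|$ denote the inner product and the norm of $L^2(\Gamma\backslash\mf H,\mu)$. For $f$ as in \thmref{mainthm} we set
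\[ F(z)=\im(z)^{k/2}|f(z)|. \]
This function is $\Gamma$-invariant, $\|F\|=1$ and $\sup F=\|f\|_\infty$. Implied constants may depend on $\varepsilon$ and $\Gamma$, and on nothing else.

\subsection{Hecke operators}
For a real matrix $\alpha=\left(\begin{smallmatrix} a&b\\ c&d\end{smallmatrix}\right)$ of positive determinant, let $(\phi|_k\alpha)(z)=(\det\alpha)^{k/2}(cz+d)^{-k}\phi(\alpha z)$. On functions of even weight $k \geq 0$ for $\Gamma$, the normalized Hecke operators are the finite sums
\[ T_n^{(k)}\phi=n^{-1/2}\sum_{\alpha\in\Gamma\backslash R(n)}\phi|_k\alpha. \]
We abbreviate $T_n^{(0)}$ to $T_n$. The following facts are standard (see \cite{ei} and \cite[\S 1]{is}). There is an integer $q \geq 1$, depending only on $R$, such that for $(mn,q)=1$ the operator $T_n$ is self-adjoint on $L^2(\Gamma\backslash\mf H)$ and
\begin{equation} \label{hecke}
T_m^{(k)}T_n^{(k)}=\sum_{d\mid(m,n)}T^{(k)}_{mn/d^2}.
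\end{equation}
The only Hecke assumption we make on $f$ is that $T_n^{(k)}f=\eta(n)f$, for some scalars $\eta(n)$, whenever $(n,q)=1$.

\begin{lem} \label{sub}
For every prime $p\nmid q$ we have $F\leq T_pF+T_{p^2}F$ on $\mf H$.
\end{lem}

\begin{proof}
Since $\im(z)^{k/2}|(f|_k\alpha)(z)|=F(\alpha z)$, the triangle inequality gives $|\eta(n)|F\leq T_nF$. By \eqref{hecke} we have $\eta(p)^2-\eta(p^2)=1$, and hence $|\eta(p)|+|\eta(p^2)|\geq1$.
\end{proof}

\subsection{The mean value inequality}
For the rest of the paper we fix a point $z\in\mf H$ and put
\[ \delta=k^{-1/2}, \qquad B=\{w\in\mf H : \rho(w,z)\leq\delta\}. \]
Note that $\mu(B)=4\pi\sinh^2(\delta/2) \asymp k^{-1}$. The next lemma is classical, and is the only place where holomorphy is used.

\begin{lem} \label{mean}
We have $F(z)\leq k\int_B F\,d\mu$.
\end{lem}

\begin{proof}
In the coordinate $\zeta=(w-z)/(w-\bar z)$, the set $B$ is the disc $|\zeta|\leq r$, where $r=\tanh(\delta/2)$ lies between $\delta/3$ and $\delta/2$. The measure $\mu$ has density $4(1-|\zeta|^2)^{-2} \geq 4$ with respect to Lebesgue measure. From $1-|\zeta|^2=4\im(z)\im(w)/|w-\bar z|^2$ we get
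\[ F(w)=(1-|\zeta|^2)^{k/2}|h(\zeta)|, \quad \text{where } h(\zeta)=(4\im z)^{-k/2}(w-\bar z)^kf(w). \]
On $B$ we have $(1-|\zeta|^2)^{k/2}\geq1-kr^2/2\geq 7/8$. Since $h$ is holomorphic, the mean of $|h|$ over $|\zeta| \leq r$ is at least $|h(0)|=F(z)$. Therefore
\[ \int_BF\,d\mu\geq 4 \cdot \frac78\cdot\pi r^2F(z)\geq\frac{7\pi}{18}\,\delta^2F(z)\geq\frac{F(z)}k. \qedhere \]
\end{proof}

\section{Estimation of the number of returns}

The overlaps between the Hecke translates of $B$ are governed by the numbers
\[ M(n)=\#\{\alpha\in R(n) : \rho(\alpha z,z)\leq2\delta\}. \]
We need them only on average.

\begin{lem} \label{count}
For $X\geq1$ we have
\begin{align}
\sum_{n\leq X^2}M(n) &\ll X^2(1+\delta X)^2, \label{all} \\
\sum_{m\leq X}M(m^2) &\ll X^{1+\varepsilon}(1+\delta X)^2. \label{squares}
\end{align}
\end{lem}

\begin{proof}
Choose $g\in SL(2,\mf R)$ with $gi=z$, and give each $\alpha\in A$ real coordinates by
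\[ g^{-1}\alpha g=\begin{pmatrix} x_0+x_2 & x_3+x_1\\ x_3-x_1 & x_0-x_2\end{pmatrix}. \]
Then $\tr(\alpha)=2x_0$ and $N(\alpha)=x_0^2+x_1^2-x_2^2-x_3^2$. If $N(\alpha)>0$, the formula $\sinh^2(\rho(w,i)/2)=|w-i|^2/(4\im w)$, with $w=g^{-1}\alpha g\, i$, becomes
\[ x_2^2+x_3^2=N(\alpha)\sinh^2\bigl(\rho(\alpha z,z)/2\bigr). \]
As $\delta\leq1$, every $\alpha$ counted in \eqref{all} or \eqref{squares} therefore satisfies
\[ |x_0|,|x_1|\leq2X, \qquad |x_2|,|x_3|\leq2\delta X. \]

Such an $\alpha$ is determined by the pair
\[ t=\tr(\alpha)\in\mf Z, \qquad v=2\alpha-t\in R. \]
There are $O(X)$ possibilities for $t$. The element $v$ has coordinates $(0,2x_1,2x_2,2x_3)$, so it lies in a three-dimensional box with sides $8X$, $8\delta X$, $8\delta X$. The squared Euclidean length of a coordinate vector is at least the absolute value of the norm. So by \eqref{division}, distinct $v$'s are at distance at least $1$ from each other, and the open balls of radius $\frac12$ about them are disjoint. Comparing volumes, we find that there are $O(X(1+\delta X)^2)$ possibilities for $v$. This proves \eqref{all}.

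If $N(\alpha)=m^2$, then
\[ N(v)=4N(\alpha)-t^2=(2m-t)(2m+t). \]
For a given $v\neq0$, the left side is a non-zero integer of size $O(X^2)$. By the divisor bound it has $O(X^\varepsilon)$ factorizations into two integers, and each factorization determines $t$. The remaining case $v=0$ contributes $O(X)$ elements. This proves \eqref{squares}.
\end{proof}

\section{Proof of \thmref{mainthm}}

\begin{proof}
Let $\psi(w)=\frac12\,\#\{\gamma\in\Gamma : \gamma w\in B\}$. This is a bounded $\Gamma$-invariant function, and unfolding gives $\langle\phi,\psi\rangle=\int_B\phi\,d\mu$ for every $\phi \in L^2(\Gamma\backslash\mf H)$. So \lemref{mean} reads
\begin{equation} \label{start}
F(z)\leq k\langle F,\psi\rangle.
\end{equation}
We have $T_n\psi(w)=\frac12n^{-1/2}\,\#\{\alpha\in R(n) : \alpha w\in B\}$. If both $w$ and $\alpha w$ lie in $B$, then $\rho(\alpha z,z)\leq\rho(\alpha z,\alpha w)+\rho(\alpha w,z)\leq2\delta$. Hence
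\begin{equation} \label{overlap}
0 \leq \langle T_n\psi,\psi\rangle=\int_BT_n\psi\,d\mu\ll \frac{M(n)}{k\, n^{1/2}}.
\end{equation}
By \eqref{all} we have $M(1)\ll1$, so $\|\psi\|\ll k^{-1/2}$, and \eqref{start} yields the convexity bound $F(z)\ll k^{1/2}$. We may therefore assume that $k$ is large in terms of $\Gamma$.

Put $P=k^{1/3}$. Let $\mc P$ be the set of primes in $(P,2P]$ not dividing $q$, and let $L=\#\mc P$. By Chebyshev's estimate, $L\asymp P/\log P$. Define the self-adjoint operators
\[ U_1=\sum_{p\in\mc P}T_p, \qquad U_2=\sum_{p\in\mc P}T_{p^2}. \]
Summing \lemref{sub} over $\mc P$ gives $LF\leq U_1F+U_2F$. We insert this in \eqref{start}, which is allowed since $\psi\geq0$, and apply the Cauchy--Schwarz inequality with $\|F\|=1$:
\begin{equation} \label{key}
F(z)\leq\frac kL\langle U_1F+U_2F,\psi\rangle=\frac kL\langle F,U_1\psi+U_2\psi\rangle\leq\frac kL\bigl(\|U_1\psi\|+\|U_2\psi\|\bigr).
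\end{equation}

The right side no longer involves $f$. By \eqref{hecke},
\begin{equation} \label{square}
U_1^2=LT_1+\sum_{p,p'\in\mc P}T_{pp'}, \qquad U_2^2=LT_1+\sum_{p\in\mc P}T_{p^2}+\sum_{p,p'\in\mc P}T_{(pp')^2}.
\end{equation}
The products $pp'$ lie in $(P^2,4P^2]$, and each value occurs at most twice. We use $\|U_j\psi\|^2=\langle U_j^2\psi,\psi\rangle$ and \eqref{overlap}, followed by \eqref{all} with $X=2P$ and \eqref{squares} with $X=4P^2$, to obtain
\begin{align*}
k\bigl(\|U_1\psi\|^2+\|U_2\psi\|^2\bigr)
&\ll LM(1)+\frac1P\sum_{n\leq4P^2}M(n)+\frac1{P^2}\sum_{m\leq4P^2}M(m^2) \\
&\ll P+P(1+\delta P)^2+P^{2\varepsilon}(1+\delta P^2)^2.
\end{align*}
Since $\delta P\leq1$ and $\delta P^2=P^{1/2}$, the last line is $O(P^{1+2\varepsilon})$. Now \eqref{key} gives
\[ F(z)\ll k^{1/2}P^{-1/2+\varepsilon}\log P\ll k^{\frac13+\varepsilon}. \]
All the estimates are uniform in $z$, so the theorem follows.
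\end{proof}

\begin{rmk}
Neither another choice of $P$ nor a finer count can improve the exponent in \eqref{key}. Indeed, \eqref{square} shows that $\|U_2\psi\|^2\geq L\|\psi\|^2\gg L/k$. Also $\Gamma\backslash R(p^2)$ has $p^2+p+1$ elements, so that $\|U_2\psi\|\gg\langle\psi,U_21\rangle\gg LP/k$. The right side of \eqref{key} is thus $\gg\max(k^{1/2}P^{-1/2},P)\geq k^{1/3}$. Geometrically, we use about $P^3$ discs of area about $1/k$, and at $P=k^{1/3}$ their total area is comparable, up to a logarithm, with that of the surface.
\end{rmk}

\end{document}
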